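# Slow Random Rewiring Stabilises Coupled Chaotic Maps over a Range that Closes as $T^{-2/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ coupled chaotic maps in which each site receives random inputs with probability $p$, and the wiring is redrawn every $T$ steps. For all $p$ and $T$ we obtain the large-$N$ limit of the almost sure Lyapunov exponent transverse to the synchronised fixed point. For logistic maps its sign decides between convergence from every positive initial state and convergence from almost none. A stable range of couplings exists however slow the rewiring. For $p$ bounded away from 1, its width is asymptotic to $\frac32(\pi|\ln(1-p)|/T)^{2/3}$ as $p^2T\to\infty$. As $p^2T\to0$ it is asymptotic to $pr_T/T$, where $r_T$ is the mean number of distinct sites visited by a random walk. Under slow rewiring the usual mean-square criterion detects asymptotically at most a fraction $2^{-2/3}$ of this range.

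## 1. Introduction

Coupled map lattices are standard models of extended nonlinear systems, and their behaviour can change greatly when some links are made random. Sinha [1] found that redrawing a fraction $p$ of the links at every step stabilises a ring of chaotic maps at the unstable fixed point of the local map. Neglecting the random inputs, she estimated the onset coupling as $1/(1+p)$, which gives a stable range ${\cal R}\sim p$ for small $p$.

Real links often persist for many steps. Mondal, Sinha and Kurths [2] observed numerically that the fixed point gives way to chaos as rewiring slows down. Kumar, Agrawal and Sinha [3] assumed that the range depends on the product of $p$ and the switching rate, and fitted exponents of about 0.3 to 0.4. Related analytical work treats fast switching [4], mean-square stability [5], and slower switching for two maps [6] or between two prescribed graphs [7]. We know of no earlier derivation of the almost sure stability condition, or of the range, for a large ring with a general rewiring period. Here we derive both.

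Specifically, we consider

$$x_{n+1}=(1-\epsilon)f(x_n)+\epsilon P_nx_n ,\tag{1}$$

where $f$ acts on each of the $N$ sites and $(P_nx)(i)$ is the mean of the two inputs of site $i$. Independently, each site is *rewired* with probability $p\in(0,1]$, and then its inputs are two independent uniform sites of the ring, possibly including itself. Otherwise its inputs are $i\pm1$. The wiring is held for a *period* of $T$ steps and then redrawn independently. The case $T=1$ is the model analysed in [1].

Two ideas are borrowed. Cook and Derrida [8] related sparse random matrix products to directed polymers on trees, and the minimum over moment orders below has the form found for such polymers [9]. The exponent $2/3$ comes from the survival law for a walk among random traps [10]. The work here is to prove that these govern the finite ring at infinite times, where cancellations between paths must be controlled.

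## 2. Principal Results

Put $\delta=1-\epsilon\in(0,1)$. Let $f(x^*)=x^*$ and $f'(x^*)=-\mu$ with $\mu>1$. The logistic map $f(x)=4x(1-x)$ has $x^*=3/4$ and $\mu=2$. Small perturbations obey $h_{n+1}=A_nh_n$, with

$$A_n=\kappa[-\alpha I+(1-\alpha)P_n],\qquad \kappa=1+(\mu-1)\delta,\qquad \alpha=\mu\delta/\kappa .\tag{2}$$

A uniform perturbation is multiplied by $1-(\mu+1)\delta$ at each step. We measure the others by ${\rm osc}\,v=\max v-\min v$. The transverse exponent

$$\lambda_N=\lim_{t\to\infty}\frac1t\ln\sup_{v}\frac{{\rm osc}(A_{t-1}\cdots A_0v)}{{\rm osc}\,v}$$

exists almost surely and in expectation, and is not random [11].

Its limit is described by a *tree of chains*. A chain is a copy of $\mathbb Z$, and we begin with one root chain. In each period, every site of every chain is independently rewired with probability $p$. For that period, a rewired site has two links leading to the origins of two new chains. Other sites link to their neighbours.

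A walker starts at the origin of the root. At each step it pauses with probability $\alpha$, and otherwise follows one of its two current links with equal probability. Given the wiring, let $w_n(y)$ be the probability that it is at site $y$ at time $n$, and $W_n(\sigma)$ the probability that it is in chain $\sigma$. With $n$ running through multiples of $T$, define

$$Z_n(s)=E\sum_\sigma W_n(\sigma)^s,\qquad \phi(s)=\lim_{n\to\infty}\frac{\ln Z_n(s)}n,$$

$$\Lambda=\ln\kappa+\chi,\qquad \chi=\inf_{1\le s\le2}\frac{\phi(s)}s .\tag{3}$$

**Theorem 1.** *For all $p$, $T$ and $\delta$, $\limsup_N\lambda_N\le\Lambda$. For $\delta$ outside a set of Lebesgue measure zero, $\lambda_N\to\Lambda$.*

**Theorem 2.** *Let $f$ be the logistic map, and let $N$ be sufficiently large, depending on $p,T,\delta$.*

*(a) If $\Lambda<0$, then from every initial state in $(0,1]^N$ all sites almost surely converge to $3/4$, exponentially fast.*

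*(b) If $\Lambda>0$ and $\delta$ is outside the null set of Theorem 1, then from almost every initial state this convergence has probability zero.*

Let ${\cal R}_-$ be the largest number such that $\Lambda<0$ for $0<\delta<{\cal R}_-$, and let ${\cal R}_+=\sup\{\delta:\Lambda\le0\}$. These bracket the stable range. Let $q$ be the probability, averaged over the wiring, that the walker stays in the root for one period. Let $r_T$ be the mean number of distinct sites occupied by a simple random walk at times $0,\dots,T-1$, so that $r_1=1$ and $r_T\sim\sqrt{8T/\pi}$. Put $\nu=-\ln(1-p)$.

**Theorem 3.** *(i) For all $p$ and $T$ we have ${\cal R}_->0$, and $\Lambda\le0$ requires $\kappa^Tq\le1$.*

*Now fix $p_0<1$ and let $p\le p_0$.*

*(ii) As $p^2T\to0$,*
$$(\mu-1){\cal R}_\pm\sim \frac{p\,r_T}{T}.\tag{4}$$

*(iii) As $p^2T\to\infty$,*
$$(\mu-1){\cal R}_\pm\sim\frac32\left(\frac{\pi\nu}{T}\right)^{2/3}.\tag{5}$$

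*(iv) For all $p$ and $T$, both ${\cal R}_\pm$ lie within constant factors of $\min\{p/\sqrt T,(p/T)^{2/3}\}$. The constants depend only on $p_0$ and $\mu$.*

For $T=1$ and $\mu=2$ we have $\kappa q=2\delta+\epsilon(1-p)$, so (i) reads $\epsilon\ge1/(1+p)$. The mean-field estimate of [1] is thus a necessary condition, and by (ii) its range is asymptotically exact as $p\to0$.

For fixed $p<1$ and $\mu=2$, Eq. (5) locates the transition seen in [2] at the period $T\sim\pi\nu(3/2\delta)^{3/2}$ as $\delta\to0$. Part (iv) shows that the range is not a function of $p/T$ alone, unlike the form assumed in [3] for random switching times.

## 3. Analytical Results

Below, $n$ is a multiple of $T$, and ${\bf B}=A_{n-1}\cdots A_0$ is called a *block*. We write $\|v\|_s^s=N^{-1}\sum_i|v(i)|^s$, and $\bar v$ for the spatial mean.

### 3.1 The tree and the ring

A link can be used only in its own period. Hence all the mass in a given chain at time $n+n'$ was in a single chain $\sigma$ at time $n$. The mass in $\sigma$ is $W_n(\sigma)$ times a mixture of point masses, and later periods look statistically the same from every site. By convexity, $Z_{n+n'}(s)\le Z_n(s)Z_{n'}(s)$ for $s\ge1$. So $\phi(s)$ exists and equals $\inf_n n^{-1}\ln Z_n(s)$. Also $\chi\le\phi(1)=0$.

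Call a move along a rewired link a *jump*, and let $J$ count the jumps in one period, so that $q=P(J=0)$. Averaged over the wiring, the counts in successive periods are independent and identically distributed.

To enter a given chain at depth $j$, the walker must choose the right link $j$ times. That chain therefore has $W_n\le2^{-j}$, and $W_n^s\le W_n2^{-(s-1)j}$. Summing gives the upper bound below, and Jensen's inequality for the root gives the lower one:

$$q^{Ks}\le Z_{KT}(s)\le\big(E\,2^{-(s-1)J}\big)^K .$$

In particular $Z_n(2)\to0$, and for $1\le s\le 2$,

$$\frac{\ln q}{T}\le\chi\le\frac1{sT}\ln E\,2^{-(s-1)J}.\tag{6}$$

We now compare the tree with the ring. By Eq. (2), $({\bf B}v)(i)$ is $\kappa^n$ times the average of $\pm v$ at the end of the same walk on the ring, started at $i$, with one minus sign per pause. The walk meets the wirings in reverse order, which does not change their law. Take $i$ uniform.

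Give each chain $\sigma$ an independent uniform position $\xi_\sigma$ on the ring, and map its site $j$ to $\xi_\sigma+j$. At most $3^{n-1}$ tree sites are reachable within $n-1$ steps. Let ${\cal G}$ be the event that these have distinct images. For $N>2n$ we have $P({\cal G}^c)\le9^n/N$.

The actual ring also defines a tree with positions, obtained by opening a new chain at each rewired link, and so it has its own event ${\cal G}$. Any configuration of reachable sites in ${\cal G}$ has the same probability in both constructions, since no wiring variable is consulted at two different tree sites. On ${\cal G}$ we may therefore identify them, and

$$({\bf B}v)(i)=\sum_\sigma Y_\sigma,\qquad Y_\sigma=\kappa^n\sum_j\pm\, w_n(\sigma,j)\,v(\xi_\sigma+j).\tag{7}$$

There is no cancellation within a coefficient. A tree is bipartite, so all $n$-step paths to a given site have the same parity of pauses.

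### 3.2 Upper bound on the exponent

Let $\bar v=0$. Given the tree without its positions, the $Y_\sigma$ are independent and centred, and $E|Y_\sigma|^s\le\kappa^{ns}W_n(\sigma)^s\|v\|_s^s$. For independent centred variables and $1\le s\le2$, the von Bahr–Esseen inequality [12] states that $E|\sum Y_\sigma|^s\le2\sum E|Y_\sigma|^s$.

On ${\cal G}^c$ we bound $|({\bf B}v)(i)|^s$ by $\kappa^{ns}$ times the walk average of $|v|^s$. This event is invariant under rotating the starting site and the wiring together, so given it, the end point is still uniform. Hence

$$E\|{\bf B}v\|_s^s\le\kappa^{ns}\big(2Z_n(s)+9^n/N\big)\|v\|_s^s\qquad(\bar v=0).\tag{8}$$

Subtracting the mean after a block at most doubles the norm, and blocks preserve the constant vectors. Iterating Eq. (8) gives

$$\lambda_N\le\ln\kappa+\frac1{ns}\ln\big[2^s(2Z_n(s)+9^n/N)\big].$$

Letting $N\to\infty$, then $n\to\infty$, and optimising over $s$ proves the first part of Theorem 1.

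### 3.3 Lower bound on the exponent

Fix $\chi'<\chi$. Call a chain *terminal* at time $n$ if it is reachable at step $n$ but not earlier. Its mass is then all at its origin, and its position plays no part in ${\cal G}$. These free positions will prevent cancellation.

**Step 1: there are many heavy terminal chains.** Take $n_0=(K+1)T$. The chains terminal at $n_0$ evolve independently afterwards, each as a new root. Repeating this gives a branching random walk with multiplicative weights, whose $k$th generation consists of chains terminal at $kn_0$. For $s\ge0$ put

$$m(s)=E\sum_{\sigma\ {\rm terminal\ at}\ n_0}W_{n_0}(\sigma)^s .$$

With probability $p^T$, a site $y$ occupied at time $KT$ begins a prescribed path of $T$ successive jumps in the next period. This path ends in a terminal chain of mass $w_{KT}(y)[(1-\alpha)/2]^T$. So for $0\le s\le2$,

$$m(s)\ge c_1E\sum_yw_{KT}(y)^s,\qquad c_1=p^T[(1-\alpha)/2]^{2T},$$

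where the sum is over occupied sites. We use this in three intervals.

- For $1\le s\le2$, each chain has at most $2KT+1$ occupied sites, so
$$m(s)\ge c_1e^{KT\phi(s)}/(2KT+1).\tag{9}$$
- For $\frac12\le s\le1$, we have $m(s)\ge c_1$.
- For $0\le s\le\frac12$, Hölder's inequality and $\sum_y w_{KT}(y)=1$ give $m(s)\ge m(\frac12)\ge c_1Z_{KT}(2)^{-1/2}$, which diverges with $K$.

Since $\chi'<\chi\le0$, we can fix $K$ so that $\ln m(s)>n_0\chi's$ throughout $[0,2]$. In particular $m(0)>1$, so the branching process survives with some probability $2\rho>0$.

The epigraph of the convex function $\ln m$ can be strictly separated from the segment $\{(s,n_0\chi's):0\le s\le2\}$. Thus there are numbers $\gamma,\tau_0$ with

$$\ln m(s)\ge\gamma-s\tau_0\quad(s\ge0),\qquad\gamma>0,\qquad\gamma-2\tau_0>2n_0\chi' .$$

Biggins' theorem [13] states that if $m_*=\inf_{s\ge0}e^{s\tau_0}m(s)>1$, then almost surely on survival, generation $k$ has $m_*^{k+o(k)}$ members of weight at least $e^{-k\tau_0}$. Here $m_*\ge e^\gamma$.

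So for all large $n=kn_0$ there are $M$ and $w_*$ such that, with probability at least $\rho$, at least $M$ terminal chains have mass at least $w_*$. Moreover $M\to\infty$ and $\sqrt M\,w_*e^{-n\chi'}\to\infty$ as $n$ grows.

Put $\beta_*=3\rho/256$ and $b=\kappa^nw_*$. Fix $n$ so large that

$$M\beta_*\ge8,\qquad \Gamma:=\tfrac14b\sqrt{M\beta_*/2}\ \ge\ e\,\kappa^ne^{n\chi'}.\tag{10}$$

**Step 2: one block amplifies differences.** Let $\beta(v,a)$ be the fraction of ordered pairs of sites whose values differ by at least $a$. Choose sites $i,j$ independently and uniformly. We allow the block's wiring to have been revealed already on a set $U$ of at most $c_0N$ sites.

Construct the trees of both $i$ and $j$, and replace ${\cal G}$ by the event that all their sites reachable within $n-1$ steps have distinct images outside $U$. For small $c_0$ and large $N$, this fails with probability at most $\rho/2$. On this event, condition on everything except the positions $\xi_l$ of the terminal chains $\sigma_l$ of the first tree. By Eq. (7),

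$$S:=({\bf B}v)(i)-({\bf B}v)(j)=z_0+\sum_lb_l\,v(\xi_l),\qquad |b_l|=\kappa^nW_n(\sigma_l).\tag{11}$$

Here $z_0$ is fixed and the $\xi_l$ are independent and uniform. With probability at least $\rho/2$, this representation holds and at least $M$ coefficients have $|b_l|\ge b$.

Let $S'$ be obtained by resampling the $\xi_l$. Given the moduli of its terms, $S-S'$ is a sum with independent fair signs. By the Paley–Zygmund inequality, such a sum is at least half its root mean square in modulus with probability at least $3/16$. Each of the $M$ heavy terms has modulus at least $ab$ with probability at least $\beta(v,a)$, independently. Since $P(|S-S'|\ge2t)\le2P(|S|\ge t)$, we obtain for every $u>0$

$$P\big(|S|\ge\tfrac14ab\sqrt u\big)\ge4\beta_*\,P\big({\rm Bin}(M,\beta(v,a))\ge u\big).\tag{12}$$

We draw two consequences.

*(A) If $\beta(v,a)\ge\beta\ge1/N$, then with probability at least $1/N$ we have $\beta({\bf B}v,ab/4)\ge\beta^+:=\min(\beta_*,2\beta)$.*

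Take $u=1$ and $U$ empty. Then Eq. (12) gives

$$E\beta({\bf B}v,ab/4)\ge2\beta_*\min(1,M\beta)\ge2\beta^+ .$$

A variable in $[0,1]$ with this mean is at least $\beta^+$ with probability at least $\beta^+$. This is at least $1/N$ for large $N$.

*(B) If $\beta(v,a)\ge\beta_*$, then $\beta({\bf B}v,\Gamma a)\ge\beta_*$ except with probability $3e^{-cN}$, where $c>0$ does not depend on $N$, $v$ or $a$.*

Take $u=M\beta_*/2$. By Chebyshev's inequality, the right side of Eq. (12) is at least $2\beta_*$. Sample $k=\lfloor c_0N/3^n\rfloor$ pairs in succession, revealing the wiring that each one needs. The revealed set never exceeds $c_0N$ sites, so the number of pairs with $|S|\ge\Gamma a$ dominates ${\rm Bin}(k,2\beta_*)$. It is thus below $\frac32k\beta_*$ with probability at most $e^{-cN}$.

On the other hand, given any wiring with $\beta({\bf B}v,\Gamma a)<\beta_*$, Markov's inequality puts this number below $\frac32k\beta_*$ with probability at least $1/3$. This proves (B).

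**Step 3: failures cost little.** There are at most $(N^2+1)^N$ wirings, each with $N$ eigenvalues. By the Borel–Cantelli lemma, for almost every $\delta$ and all large $N$, the number $\zeta=\mu\delta/\epsilon$ is farther than $e^{-N^2}$ from all these eigenvalues. This defines the null set of Theorem 1.

Outside that set $|\det(P-\zeta I)|\ge e^{-N^3}$, and Cramer's rule bounds the maximum norm of $A^{-1}$ by $e^{2N^3}$. As $A^{-1}$ preserves constants, a block reduces $\ln{\rm osc}$ by at most $2nN^3$.

Any nonconstant $v$ has $\beta(v,\frac12{\rm osc}\,v)\ge1/N$, because each site differs by that much from the maximum or from the minimum. An *attempt* starts from such a vector and applies (A) for $d_0=\lceil\log_2N\rceil$ blocks, which raises $\beta$ to $\beta_*$. It then applies (B) repeatedly. At the first failure it ends, and a new attempt starts from the current vector.

Over its first $d$ blocks, including a possible final failure, an attempt raises $\ln{\rm osc}$ by at least $d\ln\Gamma-3nN^3$.

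Take $L=\lfloor e^{cN/2}\rfloor$. Given the past, each attempt survives $L$ blocks with probability at least $\frac12N^{-d_0}$. The expected number of attempts begun in $L$ blocks is therefore at most $2N^{d_0}$. Since $N^{d_0+3}/L\to0$, Eq. (10) gives, for large $N$ and every nonconstant $v$,

$$E\ln\frac{{\rm osc}({\bf B}_L\cdots{\bf B}_1v)}{{\rm osc}\,v}\ge L(\ln\Gamma-1)\ge Ln(\ln\kappa+\chi').\tag{13}$$

Iteration yields $\lambda_N\ge\ln\kappa+\chi'$. As $\chi'<\chi$ was arbitrary, Theorem 1 follows. ∎

### 3.4 The nonlinear lattice

Let $f$ be the logistic map, and put $h=x-x^*$.

**Convergence when $\Lambda<0$.** A walker that always pauses gives $\chi\ge\ln\alpha$, so $\Lambda\ge\ln2\delta$. Hence $\delta<\frac12$, and the uniform multiplier satisfies $|1-3\delta|<1$.

By Eq. (8) we can choose $s$, then $n$, and then any large $N$, so that $E\|{\bf B}v\|_s^s\le\frac14\|v\|_s^s$ for all $v$. There are finitely many wirings, so the same holds for the nonlinear block map in a small ball, with $\frac12$ in place of $\frac14$. Then $2^k\|h_{kn}\|_s^s$, stopped on leaving the ball, is a supermartingale. Starting in a smaller ball ${\cal B}$, the orbit therefore converges exponentially with probability at least $\frac12$.

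Next consider the wiring in which both inputs of every site are one site $i$. It has positive probability. Site $i$ then evolves by $x\mapsto x(1+3\delta-4\delta x)$. This is a rescaled logistic map with parameter in $(1,\frac52)$, so it converges to $3/4$ uniformly on compact subsets of $(0,1]$.

If $x(i)=3/4$, the variable $u=-2h$ at any other site evolves by $u\mapsto2\delta u(u-1)$. It enters the invariant interval $[-\frac14,\frac34]$ in one step. There, two steps multiply $u$ by $2\delta y(1+uy)$, where $y=2\delta(1-u)$. The expression $y(1+uy)$ increases on $0\le y\le1-u$, so

$$0\le y(1+uy)\le(1-u)(1+u-u^2)\le1 .$$

Thus $u\to0$ uniformly. By continuity, holding this wiring for a fixed number of periods carries every state with $x(i)\ge4^{-T}/2$ into ${\cal B}$.

Such states recur. The cube $(0,1]^N$ is invariant, and while $\max x\le\frac12$ the minimum grows by at least the factor $1+\delta$ per step. So $\max x>\frac12$ infinitely often. The maximum grows by at most a factor 4 per step, so $\max x\ge4^{-T}/2$ at the start of infinitely many periods.

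At each such time the conditional probability of exponential convergence is bounded below by a positive constant. Lévy's zero–one law gives Theorem 2(a).

**Non-convergence when $\Lambda>0$.** Choose $\chi'$ so that the right side of Eq. (13) is positive. The nonlinear map over $L$ blocks differs from its linearisation by a remainder ${\cal E}(h)$. This remainder sends constant vectors to constant vectors and has derivative $O(\|h\|_\infty)$. Hence

$${\rm osc}\,{\cal E}(h)\le C\|h\|_\infty\,{\rm osc}\,h .$$

The linear maps are invertible and finite in number. So in a small ball, the increments of $\ln{\rm osc}\,h$ over $L$ blocks are bounded and have conditional mean bounded below by a positive constant. By the strong law for martingales, an orbit that is never constant in space almost surely cannot remain in this ball forever.

Finally, each step of Eq. (1) is a polynomial map. Its Jacobian determinant contains the monomial $(-8\delta)^N\prod_ix(i)$, so preimages of null sets are null. There are countably many finite wiring sequences, so almost every initial state never becomes constant in space. This proves Theorem 2(b). ∎

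### 3.5 The range

The lower bound in Eq. (6) shows that $\Lambda\le0$ requires $\kappa^Tq\le1$. The upper bound, with $s=2$, gives

$$\Lambda\le(\mu-1)\delta+\frac1{2T}\ln\frac{1+q}2 .\tag{14}$$

As $q\le1-(1-\alpha)p$, this is negative for small $\delta$, proving Theorem 3(i).

From now on $p\le p_0$, and constants are uniform in $p$ and $T$. Let $S_t$ be the probability that a simple random walk occupies no rewired site at times $0,\dots,t-1$. Pauses only reduce the number of moves, so $q\ge S_T$. Therefore

$$(\mu-1){\cal R}_+\le S_T^{-1/T}-1 .\tag{15}$$

**The regime $p^2T\to0$.** Jensen's inequality gives $S_T\ge e^{-\nu r_T}$, so Eq. (15) yields the upper bound in Eq. (4). For the lower bound we may assume $(\mu-1)\delta\le pr_T/T$, and then $\alpha\to0$.

The quantity $Z_{KT}(2)$ is the probability that two independent walkers in the same wiring end in the same chain. Until its first jump, each follows a free walk on $\mathbb Z$ with pauses. Let $D_k,D_k'$ be the sets of sites from which the two free walks make moves in period $k$, and put

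$$\Theta=p\sum_{k\le K}E|D_k\cap D_k'| .$$

To end in the same chain, the walkers must either both stay in the root or leave it by the same link. The latter has probability at most $\Theta$. The former has probability $E(1-p)^{\sum_k|D_k\cup D_k'|}\le q^{2K}+\Theta$.

The increments of $r_t$ are non-return probabilities, so $r_t$ is concave, and $(1-\alpha)r_T\le E|D_1|\le r_T$. Doob's inequality gives $E|D_1|^2\le CT$. Since $r_T$ is of order $\sqrt T$,

$$q=E(1-p)^{|D_1|}=1-(1+o(1))\,pr_T .$$

At the start of period $k\ge2$, the separation of the free walks takes any given value with probability at most $C/\sqrt{(k-1)T}$. Summing over the displacements within that period gives

$$E|D_k\cap D_k'|\le \frac{Cr_T^2}{\sqrt{(k-1)T}} .$$

The first period contributes at most $r_T$, so $\Theta\le Cpr_T\sqrt K$.

Choose $K=\lceil1/(pr_T)\rceil$. Then $\Theta\to0$ and $Z_{KT}(2)\le e^{-2}+o(1)$. Consequently

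$$\chi\le\frac{\ln Z_{KT}(2)}{2KT}\le-(1-o(1))\frac{pr_T}T ,$$

which proves (ii).

**The regime $p^2T\to\infty$.** We rederive the trapping estimates of [10] with the uniformity needed here. Note that

$$\min_{\ell>0}\Big(\nu\ell+\frac{\pi^2t}{2\ell^2}\Big)=c_*(\nu^2t)^{1/3},\qquad c_*=\tfrac32\pi^{2/3}.\tag{16}$$

For a simple random walk $X_t$, the process $\cos(\vartheta X_t)/\cos^t\vartheta$ is a martingale. Taking $\vartheta=\pi/\ell$ with $\ell\ge4$ even shows that the walk stays in $(-\ell/2,\ell/2)$ for $T$ steps with probability at least $\cos^T(\pi/\ell)$. So $S_T\ge e^{-\nu\ell}\cos^T(\pi/\ell)$. Choosing $\ell\sim(\pi^2T/\nu)^{1/3}$ in Eq. (15) gives the upper bound in Eq. (5).

For the lower bound fix $\theta\in(0,1)$. If the origin is not rewired, let $\ell$ be the distance between the nearest rewired sites on its two sides. Centre the martingale in this gap and take $\vartheta=\theta\pi/\ell$. Optional stopping bounds the conditional survival probability by

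$$\frac{\cos^t\vartheta}{\cos(\theta\pi/2)}\le C_\theta\, e^{-\theta^2\pi^2t/2\ell^2}.$$

The gap $\ell$ is a sum of two independent geometric variables, so $Ee^{\theta^2\nu\ell}\le e^{2\nu}/(1-\theta^2)^2$. With Eq. (16), this gives

$$S_t\le C_\theta\, e^{-\theta^2c_*(\nu^2t)^{1/3}}.\tag{17}$$

Each jump leads to a fresh chain. Within a period, the numbers of moves between jumps are therefore independent copies of a variable $\tau$ with $P(\tau>t)=S_t$.

Fix $s\in(1,2]$ and put $z=2^{1-s}$. As in standard bounds for subexponential sums, use the increasing, concave and hence subadditive function

$$\psi(t)=\min\{\omega\nu^2t,\ \theta^3c_*(\nu^2t)^{1/3}\}.$$

By Eq. (17), $\nu^2\tau$ is stochastically dominated by a single variable $V_*$ with $E\exp(\theta^3c_*V_*^{1/3})<\infty$. By dominated convergence we can choose $\omega>0$, independent of $p$, so that $Ee^{\psi(\tau)}\le z^{-1/2}$.

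Let $J_t$ count the jumps in $t$ moves. The event $J_t=j$ implies $\tau_1+\dots+\tau_{j+1}>t$. Markov's inequality then gives $P(J_t=j)\le z^{-(j+1)/2}e^{-\psi(t)}$, and so $Ez^{J_t}\le Ce^{-\psi(t)}$.

We need only consider $\delta\to0$. A period then contains at least $\theta T$ moves except with probability $e^{-cT}$. Thus $Ez^J\le Ce^{-\psi(\theta T)}+e^{-cT}$, and Eq. (6) yields

$$\chi\le-(1-o(1))\,\frac{\theta^4}{s}\,c_*\Big(\frac\nu T\Big)^{2/3}.$$

Letting $\theta$ and $s$ tend to 1 proves (iii).

**The crossover.** Suppose that $p^2T$ stays in a compact subinterval of $(0,\infty)$. For $\alpha\le\frac12$, the moment bounds on $|D_1|$ and the Paley–Zygmund inequality give $P(|D_1|\ge c\sqrt T)\ge c$. So $1-q$ is bounded below, and Eq. (14) gives ${\cal R}_-\ge c'/T$.

Eq. (15), with $S_T\ge e^{-\nu r_T}$, gives ${\cal R}_+\le C/T$. Together with (ii) and (iii), this proves (iv). ∎

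## 4. Results for Other Models and Criteria

Theorems 1 and 3 depend on the local map only through $\mu$. They therefore apply unchanged to the tent and sine circle maps considered in [1], which also have $\mu=2$.

Complete rewiring, $p=1$, behaves differently from every $p<1$. Each chain is then occupied only at its origin, the masses are not random, and $Z_{KT}=Z_T^K$. Since $\ell^s$ norms decrease with $s$, the infimum in Eq. (3) is at $s=2$, and

$$e^{2T\Lambda}=\sum_{j=0}^T\binom Tj^2\Big(\frac{\epsilon^2}2\Big)^j(\mu\delta)^{2(T-j)} .\tag{18}$$

This lies between $(\mu\delta+\epsilon/\sqrt2)^{2T}$ and the same quantity divided by $T+1$. So the range does not close. It tends to $(\sqrt2-1)/(\sqrt2\mu-1)$ as $T\to\infty$, which is about $0.227$ for $\mu=2$.

At $T=1$, Eq. (18) reduces to the elementary variance condition $\mu^2\delta^2+\epsilon^2/2<1$. For $\mu=2$ its onset is $\epsilon\approx0.538$. This is below the value $0.62$ simulated in [1], and we do not account for the difference.

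Lastly we consider the mean-square criterion used in [5, 6]. Let $V(v)$ be the spatial variance. Eq. (8) bounds the growth of $EV$ from above. Eq. (11), applied with $n=n_0$, gives for large $N$

$$EV({\bf B}v)\ge\tfrac12\kappa^{2n_0}\big(m(2)-o(1)\big)V(v).$$

By Eq. (9), the growth rate of $(EV)^{1/2}$ therefore tends to $\ln\kappa+\phi(2)/2$ as $N\to\infty$.

If $(-\ell/2,\ell/2)$ contains no rewired site, the cosine martingale shows that some fixed site $y$ in it has $w_T(y)\ge\ell^{-1}\cos^T(\pi/\ell)$. Pauses only improve this bound. Repeating the same displacement in each period gives

$$e^{T\phi(2)}\ge e^{-\nu\ell}\ell^{-2}\cos^{2T}(\pi/\ell).$$

For fixed $p<1$ and $T\to\infty$, Eq. (16) with $t=2T$ now yields

$$\frac{\phi(2)}2\ge-(1+o(1))\,2^{-2/3}c_*\Big(\frac\nu T\Big)^{2/3}.$$

So over asymptotically at least a fraction $1-2^{-2/3}\approx0.37$ of the range in Eq. (5), the linearised variance grows exponentially in the mean, although the logistic lattice synchronises with probability one.

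## 5. Conclusions

We have obtained the large-$N$ stability exponent of the synchronised fixed point for every rewiring probability and period, and shown that its sign governs the nonlinear logistic lattice. The law ${\cal R}\sim p$ of [1] is the case $T=1$ of Eq. (4). As rewiring slows, the range falls first as $p/\sqrt T$ and then, beyond $T\sim p^{-2}$, as $T^{-2/3}$ with an explicit constant. The second regime is set by rare long stretches of unrewired sites, which a mean-field evolution rule does not see.

All these results take $N$ large at fixed $T$, and so they do not cover static links. Theorem 2 gives no useful bound on the length of transients. The exact crossover function, and whether ${\cal R}_-={\cal R}_+$ for all $p$ and $T$, remain open.
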